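# A short proof of the Caffarelli–Souganidis theorem on nonlocal threshold dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli and Souganidis proved that threshold dynamics with the fractional heat kernel of order $\alpha$ converges to fractional mean curvature flow if $0<\alpha<1$, and to mean curvature flow if $1\le\alpha<2$. We give one short proof for the whole range. Its only asymptotic computation is the mass that the kernel gives to the region above a paraboloid. Fatou's lemma passes from paraboloids to test functions. The same computation also gives compactness, the initial condition and the inequality at critical points.

## 1. The theorem

Fix $N\ge2$ and $\alpha\in(0,2)$. Let $P$ be a continuous, positive, radial probability density on $\mathbb R^N$ such that
$$|y|^{N+\alpha}P(y)\to c\in(0,\infty)\qquad\text{as }|y|\to\infty. \tag{1}$$
The fractional heat kernel at time $1$ has these properties [4, §2], and we use nothing else about it. For $0<\varepsilon<1/e$ put
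$$J_\varepsilon(y)=\varepsilon^{-N}P(y/\varepsilon),\qquad 
h=h(\varepsilon)=\begin{cases}\varepsilon^{1+\alpha},&\alpha<1,\\ \varepsilon^2|\ln\varepsilon|,&\alpha=1,\\ \varepsilon^2,&\alpha>1.\end{cases}$$
For the fractional heat kernel, $J_\varepsilon$ is the kernel at time $\varepsilon^\alpha$, which is the time $\sigma_\alpha(h)$ of [6].

**The scheme.** Let $g:\mathbb R^N\to\mathbb R$ be uniformly continuous, possibly unbounded. Let $\Omega_0=\{g>0\}$ and define
$$u_h(\cdot,0)=\mathbf 1_{\Omega_0}-\mathbf 1_{\mathbb R^N\setminus\overline{\Omega}_0},\qquad 
u_h(x,(n+1)h)=\begin{cases}1&\text{if }(J_\varepsilon*u_h(\cdot,nh))(x)>0,\\-1&\text{otherwise.}\end{cases}$$

**The limit equation.** Set $\operatorname{sgn}r=1$ for $r\ge0$ and $\operatorname{sgn}r=-1$ for $r<0$. This function is nondecreasing and upper semicontinuous.

Suppose $\alpha<1$ and $p\ne0$. A set of the form $\{|p\cdot y|\le k|y|^2\}$ occupies a fraction $O(r)$ of the sphere $\{|y|=r\}$, so $|y|^{-N-\alpha}$ is integrable on it. Hence, if $\psi$ is measurable and $C^2$ near $0$, with $\psi(0)=0$ and $D\psi(0)=p$, the second integral in
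$$H[\psi]:=\mathrm{p.v.}\!\int\frac{\operatorname{sgn}\psi(y)}{|y|^{N+\alpha}}\,dy=\int\frac{\operatorname{sgn}\psi(y)-\operatorname{sgn}(p\cdot y)}{|y|^{N+\alpha}}\,dy \tag{2}$$
converges absolutely.

Write $y=(z,s)\in\mathbb R^{N-1}\times\mathbb R$, and put
$$m=\int_{\mathbb R^{N-1}}P(z,0)\,dz,\qquad 
C_\alpha=\frac1{2m}\begin{cases}c,&\alpha<1,\\ c\,|\mathbb S^{N-2}|/(N-1),&\alpha=1,\\ \int_{\mathbb R^{N-1}} z_1^2P(z,0)\,dz,&\alpha>1.\end{cases}$$
With $\hat p=p/|p|$, the level set equation is
$$u_t=\begin{cases}C_\alpha|Du|\,H[u(x+\cdot,t)-u(x,t)],&\alpha<1,\\ C_\alpha\operatorname{tr}\big((I-\widehat{Du}\otimes\widehat{Du})D^2u\big),&\alpha\ge1.\end{cases} \tag{3}$$

We recall the definition of a viscosity solution [1, 6, 10]. Let $u$ be continuous and $\phi\in C^2$. Suppose $u-\phi$ has a local maximum at $(x_0,t_0)$, with $t_0>0$, which is also its maximum over $B_\delta(x_0)\times\{t_0\}$. Let $a,p,X$ be the values of $\phi_t,D\phi,D^2\phi$ at that point, and put
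$$\psi(y)=\begin{cases}\phi(x_0+y,t_0)-\phi(x_0,t_0),&|y|<\delta,\\ u(x_0+y,t_0)-u(x_0,t_0),&|y|\ge\delta.\end{cases}$$
Then $u$ is a *subsolution* if in every such situation the following hold.

* **(i)** If $p=0$, and also $X=0$ in the case $\alpha\ge1$, then $a\le0$.
* **(ii)** If $p\ne0$, then $a\le C_\alpha|p|H[\psi]$ in the case $\alpha<1$, and $a\le C_\alpha\operatorname{tr}((I-\hat p\otimes\hat p)X)$ in the case $\alpha\ge1$.

It is a *solution* if both $u$ and $-u$ are subsolutions.

The statement of the theorem in [6] presupposes the following standard fact, which makes the limiting front well defined.

**Uniqueness.** *Equation (3) has at most one uniformly continuous solution with $u(\cdot,0)=g$.*

For $\alpha\ge1$ see [2, 13], together with [1, Proposition 2.2] for the form of (i). For $\alpha<1$ see [10]. The comparison principle there concerns bounded sub- and supersolutions that are separated at $t=0$ by a bounded Lipschitz function. Given two solutions $u,v$, apply it to $\arctan u-\eta$ and $\arctan v+\eta$, and let $\eta\downarrow0$.

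**Theorem** (Caffarelli–Souganidis). *Let $u$ be the uniformly continuous solution of (3) with $u(\cdot,0)=g$. Then, for all $x\in\mathbb R^N$ and $t\ge0$,*
$$\liminf_{\substack{h\to0\\ y\to x,\ nh\to t}}u_h(y,nh)=1\ \text{ if }u(x,t)>0,\qquad 
\limsup_{\substack{h\to0\\ y\to x,\ nh\to t}}u_h(y,nh)=-1\ \text{ if }u(x,t)<0.$$

## 2. Earlier proofs and what is new

For the Gaussian kernel the scheme is due to Merriman, Bence and Osher [14]. Its convergence was proved by Evans [9] and by Barles and Georgelin [1]. Ishii [11] treated more general radial kernels. Ishii, Pires and Souganidis [12] treated anisotropic kernels with finite second moment, a condition that (1) excludes.

The original proof of the Theorem [6] has three separate consistency propositions. It differentiates integrals of discontinuous functions using the gradient of $P$, and it splits the case $D\phi=0$ into three subcases.

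The closest later proofs I know are those of Chambolle, Novaga and Ruffini [7] for $\alpha<1$ and of Bulanyi and Ruffini [5] for $\alpha\ge1$. Both use the kernels $(1+\|y\|^{N+\alpha})^{-1}$ for an arbitrary norm and allow a forcing term. We do not treat anisotropy or forcing. The paper [7] simplifies [6] by applying the coarea formula to the level sets of the test function and by estimating the speed of balls. In both [5] and [7] the estimate for balls is a further computation, based on the gradient of the convolution. All three papers work with discontinuous half-relaxed limits.

The present proof is simpler in three ways.

1. **One computation.** We compute only for exact paraboloids (Lemma 1). Each range of $\alpha$, including $\alpha=1$, takes a few lines of dominated convergence. The rest of the argument treats the three ranges together.
2. **No integral estimates for test functions.** One application of Fatou's lemma passes from paraboloids to the viscosity inequality. It produces the nonlocal term when $\alpha<1$ and removes the tail when $\alpha\ge1$.
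3. **No separate computation for balls.** The ball estimate follows from Lemma 1 by an inclusion of sets. It gives compactness, the initial condition and condition (i), with no subcases.

We use no derivative of the kernel, no coarea formula and no discontinuous viscosity solutions. The only quoted results are the properties of the kernel and the uniqueness statement in §1. The proof covers every kernel described in §1, and it also shows that the solution $u$ exists.

Several ingredients are borrowed. Running the scheme on all level sets at once goes back to [9, 11, 12], and the resulting operator is known to be a median filter (see [8]). The maximum point argument is that of Barles and Souganidis [3]. The use of balls for the initial condition and for critical points appears in [7]. The semicontinuity of the nonlocal term is also used in [6, 7, 10].

## 3. Paraboloids

By (1) and continuity, $P(y)\le\Lambda(1+|y|)^{-N-\alpha}$ for some $\Lambda$. Put
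$$K_\varepsilon(y)=\frac\varepsilon hJ_\varepsilon(y)=\frac{\varepsilon^{1+\alpha}}h\,\varepsilon^{-N-\alpha}P(y/\varepsilon).$$
The factor $\varepsilon^{1+\alpha}/h$ equals $1$ if $\alpha<1$. If $\alpha\ge1$, it is at most $1$ and tends to $0$. So, for $y\ne0$,
$$0<K_\varepsilon(y)\le\Lambda|y|^{-N-\alpha},\qquad 
\lim_{\varepsilon\to0}K_\varepsilon(y)=K(y):=\begin{cases}c|y|^{-N-\alpha},&\alpha<1,\\0,&\alpha\ge1.\end{cases} \tag{4}$$

**Lemma 1.** *Let $Q$ be a quadratic form on $\mathbb R^{N-1}$, let $q(z,s)=s+Q(z)$, and let $b\in\mathbb R$. Then*
$$\lim_{\varepsilon\to0}\int\operatorname{sgn}(q-bh)\,K_\varepsilon\,dy=2m\,(V(Q)-b),\qquad 
V(Q):=\begin{cases}C_\alpha H[q],&\alpha<1,\\ C_\alpha\Delta Q,&\alpha\ge1.\end{cases}$$

*Proof.* Since $K_\varepsilon$ is even in $s$, the integral equals
$$2\int_{\mathbb R^{N-1}}\int_0^{Q(z)-bh}K_\varepsilon\,ds\,dz=2(A_\varepsilon-T_\varepsilon),$$
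where
$$A_\varepsilon=\int\!\!\int_0^{Q(z)}K_\varepsilon\,ds\,dz,\qquad T_\varepsilon=\int\!\!\int_{Q(z)-bh}^{Q(z)}K_\varepsilon\,ds\,dz$$
and the inner integrals are oriented. Parametrize each inner interval by $\theta\in[0,1]$ and substitute $z=\varepsilon\zeta$. This gives
$$T_\varepsilon=b\int\!\!\int_0^1P\big(\zeta,\varepsilon Q(\zeta)-\theta bh/\varepsilon\big)\,d\theta\,d\zeta,\qquad 
A_\varepsilon=\frac{\varepsilon^2}h\int\!\!\int_0^1Q(\zeta)P\big(\zeta,\theta\varepsilon Q(\zeta)\big)\,d\theta\,d\zeta. \tag{5}$$
We have $h/\varepsilon\to0$ and $P(\zeta,\cdot)\le\Lambda(1+|\zeta|)^{-N-\alpha}$. Thus $T_\varepsilon\to mb$ by dominated convergence. It remains to show that $A_\varepsilon\to mV(Q)$.

*Case $\alpha<1$.* The function $|y|^{-N-\alpha}$ is integrable on $\{|s|\le|Q(z)|\}$. By (4), dominated convergence and (2),
$$A_\varepsilon\to c\int\!\!\int_0^{Q(z)}|y|^{-N-\alpha}\,ds\,dz=\frac c2H[q].$$

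*Case $\alpha>1$.* The function $|\zeta|^2(1+|\zeta|)^{-N-\alpha}$ is integrable on $\mathbb R^{N-1}$. By (5), dominated convergence and radial symmetry,
$$A_\varepsilon\to\int Q(\zeta)P(\zeta,0)\,d\zeta=\frac{\Delta Q}2\int\zeta_1^2P(\zeta,0)\,d\zeta.$$

*Case $\alpha=1$.* Now $\varepsilon^2/h=1/|\ln\varepsilon|$, so the region $|\zeta|<1$ contributes $o(1)$ to $A_\varepsilon$. The region $|\zeta|>1/\varepsilon$, that is $|z|>1$, contributes in absolute value at most $\int_{|y|>1}K_\varepsilon$. This tends to $0$ by (4).

In the remaining region write $\zeta=r\nu$, with $\nu\in\mathbb S^{N-2}$, $r=\varepsilon^{-\tau}$ and $0<\tau<1$. Then $d\zeta=|\ln\varepsilon|\,r^{N-1}\,d\tau\,d\nu$, and the contribution is
$$\int_{\mathbb S^{N-2}}\int_0^1\!\!\int_0^1Q(\nu)\;r^{N+1}P\big(r\nu,\ r\theta\varepsilon^{1-\tau}Q(\nu)\big)\,d\theta\,d\tau\,d\nu.$$
The integrand is uniformly bounded. It tends to $cQ(\nu)$ by (1), because $r\to\infty$ and $\varepsilon^{1-\tau}\to0$. Hence
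$$A_\varepsilon\to c\int_{\mathbb S^{N-2}}Q\,d\nu=\frac{\Delta Q}2\cdot\frac{c\,|\mathbb S^{N-2}|}{N-1}.$$

In each case the limit is $mV(Q)$. ∎

## 4. Medians

Let $Y$ be a random vector with density $J_\varepsilon$. For a uniformly continuous $v$, let $Mv(x)$ be the median of $v(x+Y)$. This is the number $\lambda$ such that
$$\Pr(v(x+Y)>\lambda)\le\tfrac12\quad\text{and}\quad\Pr(v(x+Y)<\lambda)\le\tfrac12.$$
The least $\lambda$ satisfying the first inequality also satisfies the second, so a median exists. It is unique: if $\lambda<\lambda'$ were both medians, then $\{y:\lambda<v(x+y)<\lambda'\}$ would be a nonempty open set of probability zero. Therefore
$$Mv(x)>\lambda\iff\Pr(v(x+Y)>\lambda)>\tfrac12. \tag{6}$$

The operator $M$ is monotone and satisfies $M(-v)=-Mv$. It commutes with translations and with adding constants. So $v(\cdot+\xi)\le v+k$ implies $Mv(\cdot+\xi)\le Mv+k$, and $M$ preserves every modulus of continuity.

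Define $U_h(\cdot,nh)=M^ng$, and interpolate linearly in time. Then
$$u_h(\cdot,nh)=1\ \text{ on }\{U_h(\cdot,nh)>0\},\qquad u_h(\cdot,nh)=-1\ \text{ on }\{U_h(\cdot,nh)<0\}. \tag{7}$$
Indeed, this holds for $n=0$. Suppose it holds for $n$, and let $U_h(x,(n+1)h)>0$. By (6), $u_h(x+Y,nh)=1$ with probability greater than $\frac12$. Its expectation $(J_\varepsilon*u_h(\cdot,nh))(x)$ is therefore positive. In the same way, the expectation is negative if $U_h(x,(n+1)h)<0$.

Put $\beta=\min(1+\alpha,2)$.

**Lemma 2.** *There are constants $L,\varepsilon_0>0$ with the following property. If $0<r\le1$, $\varepsilon\le\varepsilon_0r$ and $nh\le r^\beta/L$, then for every uniformly continuous $v$ and every $x$,*
$$\min_{\overline B_{3r}(x)}v\ \le\ M^nv(x)\ \le\ \max_{\overline B_{3r}(x)}v.$$

*Proof.* Let $L>0$, and let $\varepsilon$ be so small that $Lh\le\frac12$. Let $B$ be the closed unit ball centred at $(0,1-Lh)$. Suppose $|y|<\frac12$ and $\ell:=s+Lh\ge|z|^2$. Then $0\le\ell\le1$, so $|z|^2+(1-\ell)^2\le1$, which means $y\in B$. Thus
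$$2\cdot\mathbf 1_B-1\ \ge\ \operatorname{sgn}(s-|z|^2+Lh)-2\cdot\mathbf 1_{\{|y|\ge1/2\}}.$$
Integrate against $K_\varepsilon$. By Lemma 1 and (4), the integral of the right side tends to $2mL$ plus a constant independent of $L$. Fix $L$ so that this limit is positive. Then there is $\varepsilon_0<1/e$ such that $Lh\le\frac12$ and $\Pr(Y\in B)>\frac12$ for all $\varepsilon\le\varepsilon_0$.

Apply this with $\varepsilon/r$ in place of $\varepsilon$, then dilate by $r$ and rotate. With $d:=Lr\,h(\varepsilon/r)\le r/2$, we obtain
$$\Pr\big(x+Y\in\overline B_r(\xi)\big)>\tfrac12\qquad\text{whenever }|x-\xi|=r-d.$$
Let $R\ge2r$ and $|x|\le R-d$. Take $\xi=x-(r-d)\hat x$, where $\hat x$ is any unit vector if $x=0$. Then $|\xi|\le R-r$, so $\overline B_r(\xi)\subset\overline B_R$. By (6),
$$v\le\lambda\text{ on }\overline B_R\quad\Longrightarrow\quad Mv\le\lambda\text{ on }\overline B_{R-d}.$$
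Since $h(\varepsilon/r)\le r^{-\beta}h(\varepsilon)$, we have $nd\le r$. We may therefore apply this implication $n$ times, starting from $R=3r$. This proves the upper bound at the origin, and by translation at every point. For the lower bound replace $v$ by $-v$. ∎

## 5. Proof of the Theorem

We show that $U_h\to u$ locally uniformly on $\mathbb R^N\times[0,\infty)$. This is enough. If $u(x,t)\ne0$, then for small $h$ the function $U_h$ has the sign of $u(x,t)$ on a fixed neighbourhood of $(x,t)$, and (7) gives the conclusion.

### Step 1. Compactness

Let $\omega$ be the modulus of continuity of $g$. It is also a modulus for each $U_h(\cdot,t)$. Fix $r\in(0,1]$ and apply Lemma 2 to the functions $M^kg$. For all small $h$ this gives
$$|U_h(x,t)-U_h(x,t')|\le\omega(3r)\qquad\text{if }|t-t'|\le r^\beta/(2L).$$
Also $U_h(\cdot,0)=g$. By the Arzelà–Ascoli theorem, every sequence $h\to0$ has a subsequence along which $U_h$ converges locally uniformly. From now on $h$ runs through such a subsequence.

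The limit $U$ is uniformly continuous, and $U(\cdot,0)=g$. Passing to the limit in Lemma 2 gives
$$U(x,t)\le\max_{\overline B_{3r}(x)}U(\cdot,t-r^\beta/L)\qquad\text{for }0<r\le1,\ t>r^\beta/L. \tag{8}$$

By uniqueness, it remains to show that $U$ is a solution. Replacing $g$ by $-g$ replaces $U$ by $-U$, so we need only show that $U$ is a subsolution. Let $\phi$, $(x_0,t_0)$, $a$, $p$, $X$ and $\psi$ be as in the definition, with $U$ in place of $u$.

### Step 2. Condition (i)

Put $\tau=r^\beta/L$ and let $r\to0$. Under the hypothesis of (i), $\phi(x,t_0)-\phi(x_0,t_0)=o(\tau)$ uniformly for $|x-x_0|\le3r$. By (8) and the local maximum property,
$$0\le\max_{|x-x_0|\le3r}\phi(x,t_0-\tau)-\phi(x_0,t_0)=-a\tau+o(\tau).$$
Hence $a\le0$.

### Step 3. Condition (ii)

Let $p\ne0$, and choose coordinates so that $p=|p|e_N$. Put $\tilde\phi=\phi+|x-x_0|^4+(t-t_0)^2$. Then $U-\tilde\phi$ has a strict maximum at $(x_0,t_0)$ on some compact neighbourhood of that point.

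Let $(x_h,t_h)$ maximize $U_h-\tilde\phi$ among the points of this neighbourhood with $t\in h\mathbb N$. By uniform convergence, $(x_h,t_h)\to(x_0,t_0)$. So $p_h:=D\tilde\phi(x_h,t_h)\to p$, and there are rotations $R_h\to I$ with $R_he_N=\hat p_h$. Set
$$w_h(y)=U_h(x_h+R_hy,t_h-h)-U_h(x_h,t_h),\qquad 
\phi_h(y)=\tilde\phi(x_h+R_hy,t_h-h)-\tilde\phi(x_h,t_h).$$
By maximality, $w_h\le\phi_h$ on a fixed neighbourhood of $0$ for small $h$.

By the definition of $U_h$ and radial symmetry, the median of $w_h(Y)$ is $0$. Also $w_h(y)\to U(x_0+y,t_0)-U(x_0,t_0)\le\psi(y)$ for every $y$. These two facts give
$$\int\operatorname{sgn}(w_h)\,K_\varepsilon\,dy\ge0,\qquad\limsup_{h\to0}\operatorname{sgn}w_h\le\operatorname{sgn}\psi. \tag{9}$$

*Comparison with a paraboloid.* Fix $\eta>0$ and put
$$Q(z)=\frac{X(z,0)\cdot(z,0)}{2|p|}+\eta|z|^2,\qquad q(z,s)=s+Q(z),\qquad b=\frac a{|p|}-\eta.$$
By Taylor's formula, as $(h,y)\to0$,
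$$\phi_h(y)=|p_h|s+\tfrac12Xy\cdot y-ah+o(h+|y|^2).$$
On the paraboloid $\{q=bh\}$ we have $s=bh-Q(z)=O(h+|z|^2)$. There the expansion becomes
$$\phi_h=-\eta|p|(h+|z|^2)+o(h+|z|^2).$$
We can therefore fix a small cylinder $Z=\{|z|<\rho,\ |s|<\rho\}$ such that, for all small $h$:

* the part of the paraboloid over $\{|z|<\rho\}$ lies in $Z$, and $\phi_h<0$ on it;
* $\partial_s\phi_h>0$ and $w_h\le\phi_h$ in $Z$.

It follows that $w_h<0$ at the points of $Z$ below the paraboloid. That is,
$$\operatorname{sgn}w_h\le\operatorname{sgn}(q-bh)\qquad\text{in }Z. \tag{10}$$

*Passage to the limit.* By (9),
$$0\le\int\operatorname{sgn}(q-bh)\,K_\varepsilon\,dy+\int\big(\operatorname{sgn}w_h-\operatorname{sgn}(q-bh)\big)K_\varepsilon\,dy.$$
By (10) and (4), the second integrand is bounded above by the integrable function $2\Lambda|y|^{-N-\alpha}\mathbf 1_{\mathbb R^N\setminus Z}$. Also $\operatorname{sgn}(q-bh)\to\operatorname{sgn}q$ almost everywhere. Apply Lemma 1 to the first integral. Apply Fatou's lemma for the upper limit to the second, using (4) and (9). We obtain
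$$0\le2m\,(V(Q)-b)+\int(\operatorname{sgn}\psi-\operatorname{sgn}q)\,K\,dy. \tag{11}$$

If $\alpha\ge1$, then $K=0$, and (11) says
$$\frac a{|p|}-\eta\ \le\ C_\alpha\Delta Q=C_\alpha\left(\frac{\operatorname{tr}((I-\hat p\otimes\hat p)X)}{|p|}+2(N-1)\eta\right).$$

If $\alpha<1$, then by (2) the integral in (11) equals $c(H[\psi]-H[q])$. Since $2mV(Q)=cH[q]$, the terms containing $H[q]$ cancel, and (11) says
$$\frac a{|p|}-\eta\ \le\ C_\alpha H[\psi].$$

Letting $\eta\to0$ gives (ii) in both cases. Thus every subsequential limit $U$ equals $u$, and the Theorem is proved. ∎

## 6. Remarks

**Convergence of the fronts.** Suppose no interior develops, so that every zero of $u$ with $t>0$ is a limit both of points where $u>0$ and of points where $u<0$. Then the discrete fronts $F_h=\bigcup_n\partial\{u_h(\cdot,nh)=1\}\times\{nh\}$ converge to $\{u=0\}$ in the local Hausdorff sense in $\{t>0\}$.

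Indeed, by the Theorem, $F_h$ eventually misses any compact set on which $u\ne0$. Conversely, let $B\times I$ be a small open cylinder centred at a zero of $u$, and suppose $F_h$ misses it for arbitrarily small $h$. Then $u_h(\cdot,nh)$ is constant on $B$ for each $nh\in I$. The constant does not depend on $n$, because $J_\varepsilon$ concentrates at the origin. But by the Theorem $u_h$ takes both signs in $B\times I$, a contradiction.

**Conventions.** In the arXiv version of [6], the displayed definition of $C_1$ omits the factor $1/(N-1)$. That factor does appear in the last display of the proof there, and in [5].

Also, the far part of the nonlocal supersolution inequality is printed in [6] with the set $\{u\ge u(x_0,t_0)\}$. We follow [7, 10], which use $\{u>u(x_0,t_0)\}$. The printed condition is the stronger one, so the Theorem covers solutions in that sense too.

**Dimension one.** The proof also works for $N=1$, with $m=P(0)$ and $Q=0$. For $\alpha\ge1$, equation (3) then reads $u_t=0$.
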